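\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\FA}{\operatorname{FA}}
\newcommand{\FL}{\operatorname{FL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dehn functions of normal subgroups of hyperbolic groups]{Dehn functions of normal subgroups of hyperbolic groups and the geometry of the quotient}
\author{Claude}
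\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2002 Gersten and Short proved that a finitely presented normal subgroup $N$ of a hyperbolic group $G$ has polynomially bounded Dehn function if $G/N$ is free. In 2024 Llosa Isenrich proved the same if $G/N$ is abelian. We treat arbitrary quotients. Up to a quasi-polynomial error, the Dehn function of $N$ depends only on the quasi-isometry class of $G/N$, and it agrees with the homological Dehn function of $N$. If $G/N$ has linear filling length, the error is polynomial, and we determine exactly when the Dehn function is polynomially bounded. This is always the case if $G/N$ is virtually nilpotent, hyperbolic, ${\rm CAT}(0)$ or automatic.
\end{abstract}

\maketitle

\section{Introduction}

A finitely presented subgroup of a hyperbolic group need not be hyperbolic, and its Dehn function measures how far it is from being so. For normal subgroups, polynomial upper bounds are known when the quotient is free or abelian. In this work we settle the problem of how the Dehn function depends on a general quotient. We show that, on a coarse scale, it depends on nothing else. We write $\delta_N$ for the Dehn function of a group $N$ and $\FA_N$ for its homological Dehn function, so that $\FA_N\leq\delta_N$.

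\begin{theorem}\label{thm:main}
For $i=1,2$ let $N_i$ be a finitely presented normal subgroup of a hyperbolic group $G_i$. Assume that $G_1/N_1$ and $G_2/N_2$ are quasi-isometric. Then there is a function of the form $p(n)=2^{C(1+\log_2n)^2}$ such that
\[
\delta_{N_1}(n)\leq p\bigl(\FA_{N_2}(p(n))+p(n)\bigr)\qquad\text{for all }n\geq1.
\]
If the quotients have linear filling length, then $p$ can be taken to be a polynomial.
\end{theorem}

Thus $\delta_{N_1}$ and $\delta_{N_2}$ bound each other up to the error $p$. Taking $N_1=N_2=N$ gives the same relation between $\delta_N$ and $\FA_N$. The proof expresses both functions in terms of fillings of $2$-cycles in the quotient. This yields a criterion for polynomial bounds. In its statement $P_c(r)$ is the Rips complex with parameter $c$ on the ball of radius $r$ in $Q$, and the mass of an integral chain is its $\ell^1$-norm.

\begin{theorem}\label{thm:criterion}
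Let $N$ be a finitely presented normal subgroup of a hyperbolic group $G$, and assume that $Q=G/N$ has linear filling length. Then $\delta_N$ is polynomially bounded if and only if for every $c$ there is a $C$ such that, for all $r\geq1$, every $2$-cycle of mass at most $2^r$ in $P_c(r)$ bounds a $3$-chain of mass at most $2^{Cr}$ in $P_C(Cr)$.
\end{theorem}

\begin{corollary}\label{cor:polynomial}
Let $N$ be a finitely presented normal subgroup of a hyperbolic group $G$. Then $\delta_N$ is polynomially bounded in each of the following cases:
\begin{enumerate}
\item $G/N$ is hyperbolic, ${\rm CAT}(0)$ or automatic;
\item $G/N$ is virtually nilpotent;
\item $G/N$ has linear filling length and a finite $2$-dimensional classifying space.
\end{enumerate}
\end{corollary}

The rest of the introduction places these results in context and outlines their proofs.

\subsection{Hyperbolic groups and their normal subgroups}

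Rips \cite{Rip} showed that every finitely presented group is the quotient of a hyperbolic group by a finitely generated normal subgroup. When the quotient is infinite, his kernels are not finitely presented. The first finitely presented non-hyperbolic subgroup of a hyperbolic group is due to Brady \cite{Bra}, and it is the kernel of a map onto $\Z$. Llosa Isenrich and Py \cite{LP} later found such kernels of type $F_n$ and not $F_{n+1}$ for all $n$. Kropholler and Llosa Isenrich \cite{KL} found finitely presented kernels of maps onto $\Z^m$ for all $m$.

\subsection{Dehn functions of normal subgroups}

Brady \cite{Bra} asked which Dehn functions occur for subgroups of hyperbolic groups. Gersten and Short \cite{GS} obtained a polynomial bound for finitely presented normal subgroups with free quotient, and Tucker \cite{Tuc} proved a homological version of their theorem. Llosa Isenrich \cite{Llo} extended the polynomial bound to abelian quotients, using the second BNSR invariant. To our knowledge the problem was open for all quotients that are neither virtually free nor virtually abelian, including surface groups and the Heisenberg group. Corollary~\ref{cor:polynomial} covers these and contains the two earlier polynomial bounds on $\delta_N$. Theorems~\ref{thm:main} and~\ref{thm:criterion} also provide converse inequalities.

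The closest precedent for a two-sided estimate lies one dimension lower. For Wise's version of the Rips construction, Dani and Riley \cite{DR} bound the distortion of the kernel from above and below in terms of van Kampen diagrams over the quotient. Our results concern the Dehn function and do not depend on a particular construction. For general finitely presented groups, $\delta$ and $\FA$ need not be equivalent \cite{ABDY}.

Our estimates are too coarse to determine the degree of a polynomial Dehn function. We also do not address which quotients occur: the published examples with non-hyperbolic finitely presented kernel that we know of all have virtually abelian quotient. Our upper bound holds for every finitely presented ambient group, see Proposition~\ref{prop:upper} and Corollary~\ref{cor:area-radius}.

\subsection{Idea of proof of Theorem~\ref{thm:main}}

We start from the observation of Gersten and Short that a loop of length $2^r$ in a hyperbolic group bounds a diagram of radius $O(r)$. Conjugation by a word of length $O(r)$ multiplies lengths and areas in $N$ by at most $2^{O(r)}$. If $Q$ is free, this is enough to push the diagram into $N$.

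If $Q$ has relations, the diagram projects to a $2$-cycle in $Q$, and pushing a cell leaves behind a relation in $N$, which we call its defect. We cannot bound the area of a single defect. However, a defect commutes with each generator of $N$ at small cost, and the defects satisfy a cocycle identity at small cost. This is a quantitative form of a calculation from the extension theory of Eilenberg and MacLane \cite{EM}. It follows that a \emph{homological} filling of the projected cycle produces a van Kampen diagram in $N$.

Conversely, we lift a $2$-cycle from $Q$ to $G$ using homological fillings in $N$. We contract the lift along geodesics and project the result back to $Q$. Since $Q$ may have unsolvable word problem, both directions take place in complexes whose vertices are words. These complexes only record the equalities in $Q$ that can be derived through short words.

\subsection{Structure}

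Section~\ref{sec:background} collects the background. In Section~\ref{sec:quotient} we define a filling property of the quotient, prove that it is a quasi-isometry invariant, and verify it in examples. In Section~\ref{sec:upper} we show that it bounds the Dehn function from above, and we deduce our main results assuming the converse. The converse is proved in Section~\ref{sec:lower}.

\section{Background}\label{sec:background}

Throughout, $c,r\geq1$ are integers. The letter $C$ denotes a positive integer that may change from line to line. It may depend on the presentations and on $c$, but not on $r$ or on the words and chains under consideration.

\subsection{Dehn functions}

Fix a finite presentation of a group. The \emph{area} of a null-homotopic word is the least number of $2$-cells in a van Kampen diagram for it. Its \emph{homological area} is the least mass of an integral $2$-chain in the Cayley complex that bounds the corresponding loop. The functions $\delta(n)$ and $\FA(n)$ are the maxima of these quantities over null-homotopic words of length at most $n$.

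The \emph{radius} of a diagram is the largest distance from a vertex to the boundary in its $1$-skeleton. A pair of functions $(a,b)$ is an \emph{area--radius pair} if every null-homotopic word of length at most $n$ has a diagram of area at most $a(n)$ and radius at most $b(n)$.

\subsection{Hyperbolic groups}

We use hyperbolicity only through the following two results.

\begin{lemma}[Gersten--Short {\cite[Section 2]{GS}}]\label{lem:GS}
Every finite presentation of a hyperbolic group has an area--radius pair of the form $\bigl(Cn(1+\log_2n),\,C(1+\log_2n)\bigr)$.
\end{lemma}

\begin{lemma}[see {\cite[Section III.H.1]{BH}}]\label{lem:geodesics}
The following hold in a Cayley graph of a hyperbolic group.
\begin{enumerate}
\item A geodesic lies in the $C(1+\log_2n)$-neighbourhood of every path of length at most $n$ with the same endpoints.
\item Let $d(g,g')\leq c$. Travel at unit speed along geodesics from $g$ and from $g'$ to $1$, stopping on arrival. Then the two points stay within distance $C$ of each other.
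\end{enumerate}
\end{lemma}

\subsection{Filling length}

Let $Q=\langle Y\mid\mathcal R\rangle$ be a finite presentation. Words in $Y^{\pm1}$ are not assumed to be reduced, and $\emptyset$ is the empty word. An \emph{elementary move} inserts or deletes a subword that is either $yy^{-1}$ with $y\in Y^{\pm1}$, or a cyclic permutation of a word in $\mathcal R^{\pm1}$. We write $u\sim_rv$ if $u$ and $v$ are connected by elementary moves through words of length at most $r$.

The \emph{filling length} $\FL(w)$ of a null-homotopic word is the least $r$ with $w\sim_r\emptyset$. Up to an additive constant this is the usual notion \cite{GR}. We say that $Q$ has \emph{linear filling length} if $\FL(w)\leq C|w|$ for all null-homotopic $w$. We will use three evident facts without comment:
\begin{itemize}
\item if $u\sim_rv$, then $u^{-1}\sim_rv^{-1}$ and $aub\sim_{r+|a|+|b|}avb$;
\item if $uv^{-1}\sim_r\emptyset$, then $u\sim_{r+|v|}v$;
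\item if $u$ and $v$ are equal in $Q$ and have length at most $c$, then $u\sim_Cv$.
\end{itemize}

\subsection{Ordered chains and Rips complexes}

We work with ordered simplicial chains with integer coefficients. A $k$-simplex is a tuple $(v_0,\dots,v_k)$ of pairwise adjacent vertices, with repetitions allowed, and the boundary is the usual alternating sum. The \emph{mass} $\|\zeta\|$ of a chain is its $\ell^1$-norm. In the \emph{Rips complex} with parameter $c$ on a subset of a group, two elements are adjacent if their distance is at most $c$.

Two standard constructions will recur. Let $\zeta$ be a cycle of positive dimension whose vertices are all adjacent to $v$. Prepending $v$ to each simplex gives the \emph{cone} $v*\zeta$, which has boundary $\zeta$ and mass $\|\zeta\|$. Next, let $P$ and $P'$ be maps on vertices such that $P(\sigma)\cup P'(\sigma)$ consists of pairwise adjacent vertices for every simplex $\sigma$. Then for every $k$-cycle $\zeta$ the \emph{prism} chain has boundary $P'\zeta-P\zeta$ and mass at most $(k+1)\|\zeta\|$. Note that a $2$-cycle supported on a single vertex $o$ is zero, since $\partial(o,o,o)=(o,o)$.

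\begin{lemma}\label{lem:FA}
Let $N$ be finitely presented. Every $1$-cycle $z$ of mass at most $n$ in the Rips complex of $N$ with parameter $c$ bounds a $2$-chain of mass at most $M=Cn(1+\FA_N(Cn))$ in the Rips complex with parameter $C$. All vertices of this chain lie within distance $CM$ of a vertex of $z$.
\end{lemma}

\begin{proof}
Using one cone per edge, replace $z$ by a $1$-cycle of mass at most $Cn$ in the Cayley graph. This is a sum of at most $Cn$ loops of length at most $Cn$. Fill each of them homologically and replace every $2$-cell by a cone on its boundary. Finally, discard the connected components of the resulting chain that contain no vertex of $z$. They are cycles, so the boundary does not change.
\end{proof}

\section{A filling property of the quotient}\label{sec:quotient}

\subsection{Complexes of short words}

Let $Q=\langle Y\mid\mathcal R\rangle$ be a finite presentation. The vertices of the complex $K(c,r)$ are the words of length at most $r$. A tuple $(\gamma_0,\dots,\gamma_k)$ is a simplex if for all $i$ and $j$ there is a word $t$ with
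\[
|t|\leq c\qquad\text{and}\qquad\gamma_it\sim_{r+c}\gamma_j .
\]
These complexes increase with $c$ and with $r$. Adjacency can be reversed and composed at a bounded cost. Indeed, $\gamma t\sim_r\gamma'$ implies $\gamma't^{-1}\sim_{r+|t|}\gamma$, and together with $\gamma't'\sim_r\gamma''$ it implies $\gamma tt'\sim_{r+|t'|}\gamma''$.

\begin{definition}
Let $f\colon\N\to\N$ be non-decreasing with $f(r)\geq r$. We say that $Q$ has \emph{property $(\mathrm F_f)$} if for every $c$ there is a $C$ such that, for all $r$, every $2$-cycle of mass at most $2^r$ in $K(c,r)$ bounds a $3$-chain of mass at most $2^{Cf(Cr)}$ in $K(C,Cf(Cr))$. For $f(r)=r$ we write $(\mathrm F_{\rm lin})$.
\end{definition}

We set $\eps(Q)=1$ if $Q$ has linear filling length, and $\eps(Q)=2$ otherwise.

\begin{proposition}\label{prop:QI}
Property $(\mathrm F_f)$ and the number $\eps(Q)$ are quasi-isometry invariants of finitely presented groups. In particular, they do not depend on the presentation.
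\end{proposition}

\begin{proof}
Let $q\colon Q\to Q'$ and $q'\colon Q'\to Q$ be quasi-inverse quasi-isometries that preserve the identity elements. Send each directed edge of the Cayley graph of $Q$ to a path of bounded length between the images of its endpoints. Viewing words as paths from $1$, we obtain a map $q_*$ on words with $|q_*\gamma|\leq C|\gamma|$. An elementary move becomes the insertion or deletion of a null-homotopic word of bounded length. Hence $u\sim_rv$ implies $q_*u\sim_{Cr}q_*v$, and $q_*$ maps $K(c,r)$ to the complex $K'(C,Cr)$ of $Q'$. Define $q'_*$ in the same way and put $\omega=q'_*q_*$.

For $g\in Q$ choose a word $t_g$ of bounded length from $g$ to $q'q(g)$, with $t_1=\emptyset$. Let $\gamma$ be a word of length $k\leq r$ passing through the vertices $g_0,\dots,g_k$. For $0\leq i\leq k$ consider the word that follows the first $i$ edges of $\gamma$, then $t_{g_i}$, and then the image under $\omega$ of the remaining edges. Consecutive words differ by exchanging two subwords of bounded length that are equal in $Q$. Therefore
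\begin{equation}\label{eq:ladder}
\gamma\,t_{g_k}\sim_{Cr}\omega\gamma .
\end{equation}

Assume that $Q'$ has $(\mathrm F_f)$, and let $\zeta$ be a $2$-cycle of mass at most $2^r$ in $K(c,r)$. Fill $q_*\zeta$ and apply $q'_*$ to obtain a filling of $\omega\zeta$ of the required size. By \eqref{eq:ladder}, the prism between $\zeta$ and $\omega\zeta$ lies in $K(C,Cr)$. Thus $Q$ has $(\mathrm F_f)$.

If $Q'$ has linear filling length and $\gamma$ is null-homotopic in $Q$, then $q_*\gamma\sim_{Cr}\emptyset$. By \eqref{eq:ladder} we get $\gamma\sim_{Cr}\omega\gamma\sim_{Cr}\emptyset$.
\end{proof}

\subsection{Quotients with linear filling length}

\begin{lemma}\label{lem:balls}
Assume that $Q$ has linear filling length. Then $Q$ has $(\mathrm F_{\rm lin})$ if and only if it satisfies the condition on Rips complexes in Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
Evaluating words gives a simplicial map $K(c,r)\to P_c(r)$. Choose a geodesic word for every element of $Q$. By linear filling length this defines a simplicial map $P_c(r)\to K(c,Cr)$, and evaluation is a left inverse of it. For the same reason, every word $\gamma$ of length at most $r$ is $\sim_{Cr}$-equivalent to the chosen geodesic word for its value. So the other composition is joined to the inclusion by prisms in $K(c,Cr)$. Fillings can therefore be transferred in both directions.
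\end{proof}

\begin{proposition}\label{prop:examples}
A group $Q$ in any of the three classes of Corollary~\ref{cor:polynomial} has linear filling length and property $(\mathrm F_{\rm lin})$.
\end{proposition}

\begin{proof}
Once linear filling length is known, Lemma~\ref{lem:balls} reduces us to filling a $2$-cycle $\zeta$ in $P_c(r)$.

(1) These groups have a synchronous combing of linear length, see \cite[Section III.$\Gamma$.4]{BH} and \cite[Chapters 2 and 3]{ECH}. That is, there are words $\sigma_g$ for the elements $g\in Q$ with $|\sigma_g|\leq C|g|$, such that the paths $\sigma_g$ and $\sigma_{gy}$ stay uniformly close at all times for $y\in Y^{\pm1}$. As in \eqref{eq:ladder}, we have $\sigma_gy\sim_{Cr}\sigma_{gy}$ whenever $|g|\leq r$. Applying this letter by letter to a null-homotopic word gives linear filling length. Moving the vertices of $\zeta$ along the combing paths and summing the prisms gives a filling of mass at most $Cr\|\zeta\|$ in $P_C(Cr)$.

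(2) Nilpotent groups have linear filling length by \cite{GHR}. By Proposition~\ref{prop:QI} we may assume that $Q$ is a cocompact lattice in a simply connected nilpotent Lie group $H$. Equip $H$ with a left-invariant Riemannian metric and put $h_t(\exp\xi)=\exp(t\xi)$ for $t\in[0,1]$. There is an integer $D$ with the following two properties for all $r\geq2$. First, $h_t$ maps the ball of radius $r$ into the ball of radius $Dr$, by Guivarc'h's estimate for the distance to $1$ in exponential coordinates \cite{Gui}. Second, $(t,g)\mapsto h_t(g)$ is $r^D$-Lipschitz on this ball, by the Baker--Campbell--Hausdorff formula.

Realise the simplices of dimension at most two of the Rips complex of $Q$ by Lipschitz simplices in $H$, equivariantly and compatibly with faces. There are finitely many orbits, so the Lipschitz constants are bounded. Choose $R$ with $2\leq R\leq Cr$ such that the ball of radius $R$ contains the realisation of $\zeta$. After $O(\log R)$ barycentric subdivisions, all simplices have diameter at most $R^{-D}$. The subdivision homotopy has mass at most $R^C\|\zeta\|$, and its simplices have bounded diameter. Add the prisms between the maps $h_{j/R^D}$ for $0\leq j\leq R^D$, and replace every vertex by a nearest point of $Q$. This gives a filling of mass at most $R^C\|\zeta\|$ in $P_C(Cr)$.

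(3) Let $Z$ be the universal cover of the classifying space. In dimensions at most two there are equivariant chain maps from the Rips complex of $Q$ to the cellular chains of $Z$, and back to a Rips complex with larger parameter. Their composition is equivariantly chain homotopic to the inclusion. By cocompactness this homotopy increases mass by a bounded factor and moves supports a bounded distance. The image of $\zeta$ in $Z$ is a $2$-cycle in a contractible $2$-complex, so it is zero. Hence the homotopy fills $\zeta$.
\end{proof}

\section{An upper bound on the Dehn function}\label{sec:upper}

In this section $G$ is any finitely presented group and $N$ is a finitely presented normal subgroup. Choose finite presentations
\[
N=\langle X\mid\mathcal R_N\rangle,\qquad G=\langle X\sqcup Y\mid\mathcal R_G\rangle .
\]
Let $L\geq1$ bound the lengths of the relators in $\mathcal R_G$. Let $\kappa$ be the map on words that deletes all letters from $X^{\pm1}$. We use the presentation $Q=\langle Y\mid\kappa(\mathcal R_G)\rangle$ of $Q=G/N$ and write $\eps=\eps(Q)$. Areas of words in $X$ are taken with respect to $\mathcal R_N$. The main result of the section is the following.

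\begin{proposition}\label{prop:upper}
Assume that $Q$ has $(\mathrm F_f)$. Let $w$ be a word in $X$ of length at most $2^r$ that has a van Kampen diagram over $G$ of area at most $2^r$ and radius at most $r$. Then $\Area(w)\leq2^{Cf(Cr^\eps)}$.
\end{proposition}

\subsection{Labelling diagrams by short words}

The proof of the next lemma follows the argument by which Gersten and Riley \cite{GR} bound filling length in terms of diameter and the logarithm of area.

\begin{lemma}\label{lem:label}
Let $D$ be a van Kampen diagram over $G$ of area at most $2^r$. Assume that every vertex is joined to the base vertex by a path with at most $r$ edges labelled by $Y^{\pm1}$. Then there are words $\gamma(v)$ in $Y$ of length at most $r$, indexed by the vertices of $D$, such that:
\begin{enumerate}
\item $\gamma(v)=\emptyset$ if $v$ is joined to the base vertex by a path labelled by a word in $X$;
\item $\gamma(v)\kappa(s)\sim_{Cr^\eps}\gamma(v')$ for every edge from $v$ to $v'$ with label $s$.
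\end{enumerate}
In particular, if the boundary word $W$ satisfies $|\kappa(W)|\leq r$, then $\kappa(W)\sim_{Cr^\eps}\emptyset$.
\end{lemma}

\begin{proof}
Choose a maximal tree $\mathcal T$ in which the path from the base vertex to each vertex $v$ has the least possible number of $Y$-edges. Let $\gamma(v)$ be the image under $\kappa$ of the label of this path. Then (1) holds. For an edge $e$ as in (2), put $\ell_e=\gamma(v)\kappa(s)\gamma(v')^{-1}$. This word is null-homotopic in $Q$ and has length at most $2r+1$. It suffices to show that $\FL(\ell_e)\leq Cr^\eps$, which is immediate if $\eps=1$.

The edges outside $\mathcal T$ are dual to a spanning tree of the dual graph, which we root at the outer face. Let $a(e)$ be the number of $2$-cells below $e$ in this tree, and put $a(e)=0$ for $e$ in $\mathcal T$. With $B=L(2r+1)$, we claim that
\[
\FL(\ell_e)\leq B\bigl(2+\log_2(1+a(e))\bigr).
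\]
For $e$ in $\mathcal T$ the word $\ell_e$ is freely trivial and the claim holds. Otherwise, let $ee_1\cdots e_k$ be the boundary of the $2$-cell directly below $e$, so that $\sum_ia(e_i)=a(e)-1$. The word $\ell_e\ell_{e_1}\cdots\ell_{e_k}$ has length at most $B$ and reduces to $\emptyset$ by deletions alone. Hence $\ell_e\sim_{2B}(\ell_{e_1}\cdots\ell_{e_k})^{-1}$.

Now contract the factors one at a time, leaving one with the largest value $a(e_i)$ for last. Every other factor satisfies $1+a(e_i)\leq(1+a(e))/2$, and while it is contracted the remaining factors have total length at most $B$. The last factor is contracted on its own. The claim follows by induction on $a(e)$, and it gives $\FL(\ell_e)\leq B(r+3)\leq Cr^2$.

The final assertion follows by applying (2) successively to the edges of the boundary.
\end{proof}

\subsection{Conjugating by short words}

For $y\in Y^{\pm1}$ choose an endomorphism $\phi_y$ of the free group $F(X)$ that induces $n\mapsto yny^{-1}$ on $N$. For a word $\gamma=y_1\cdots y_k$ put $\phi_\gamma=\phi_{y_1}\circ\dots\circ\phi_{y_k}$. There is a $\lambda\geq2$ such that
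\begin{equation}\label{eq:lambda}
|\phi_\gamma(a)|\leq\lambda^{|\gamma|}|a|\qquad\text{and}\qquad\Area(\phi_\gamma(a))\leq\lambda^{|\gamma|}\Area(a),
\end{equation}
where in the second inequality $a$ is null-homotopic. For $a,b\in F(X)$ we write $a\approx_Ab$ if $\Area(ab^{-1})\leq A$. This relation is preserved by left and right multiplication, and the costs add under composition.

\begin{lemma}\label{lem:transport}
If $u\sim_rv$, then there is a word $\nu$ in $X$ of length at most $2^{Cr}$ that represents $uv^{-1}\in G$ and satisfies
\[
\phi_u(x)\approx_{2^{Cr}}\nu\,\phi_v(x)\,\nu^{-1}\qquad\text{for all }x\in X.
\]
If $u$ freely reduces to $v$, we may take $\nu=1$.
\end{lemma}

\begin{proof}
Consider first a single move, with $u=a\eta b$ and $v=ab$. The word $\eta$ belongs to a fixed finite set and represents an element of $N$. Fix a word $n_\eta$ in $X$ for this element, with $n_\eta=1$ if $\eta=yy^{-1}$. Then $\phi_\eta(z)\approx_{C|z|}n_\eta zn_\eta^{-1}$ for all $z\in F(X)$. Substitute $z=\phi_b(x)$ and apply $\phi_a$. By \eqref{eq:lambda}, the word $\nu=\phi_a(n_\eta)$ has the required properties, with length and cost at most $C\lambda^r$. For the reverse move we use $\nu^{-1}$.

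Along a sequence of moves the words $\nu$ are multiplied, so lengths and costs add. A sequence without repetitions contains at most $(2|Y|+1)^r$ words, and the lemma follows.
\end{proof}

\subsection{Defects}\label{sec:defects}

Fix $c$ and an integer $\rho\geq1$. In this subsection $\approx$ stands for $\approx_{2^{C\rho}}$, with $C$ independent of $\rho$.

For every $1$-simplex $(\gamma,\gamma')$ of $K(c,\rho)$ choose a word $t=t(\gamma,\gamma')$ of length at most $c$ with $\gamma t\sim_{\rho+c}\gamma'$. Let $\nu=\nu(\gamma,\gamma')$ be the word given by Lemma~\ref{lem:transport}. For the $1$-simplex $(\emptyset,\emptyset)$ we take $t=\emptyset$ and $\nu=1$. For every $a\in F(X)$ of bounded length we then have
\begin{equation}\label{eq:T}
\nu\,\phi_{\gamma'}(a)\approx\phi_\gamma(\phi_t(a))\,\nu .
\end{equation}
Moreover, by \eqref{eq:lambda},
\begin{equation}\label{eq:B}
\phi_\gamma(a)\approx\phi_\gamma(a')\quad\text{if $a$ and $a'$ have bounded length and are equal in $N$.}
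\end{equation}
Here the bounds on the lengths are allowed to depend on $c$.

For a simplex $(\gamma_0,\gamma_1,\dots)$ we abbreviate $\phi_i=\phi_{\gamma_i}$, $t_{ij}=t(\gamma_i,\gamma_j)$ and $\nu_{ij}=\nu(\gamma_i,\gamma_j)$. Let $\sigma=(\gamma_0,\gamma_1,\gamma_2)$ be a $2$-simplex. The word $t_{01}t_{12}t_{02}^{-1}$ is trivial in $Q$, so it represents an element of $N$. Let $b_\sigma=b_{012}$ be a shortest word in $X$ for this element. It has bounded length, because only finitely many elements arise. The \emph{defect} $z_\sigma=z_{012}\in F(X)$ is defined by the free equality
\begin{equation}\label{eq:defect}
\nu_{01}\nu_{12}=\phi_0(b_{012})\,\nu_{02}\,z_{012}.
\end{equation}
Its length is at most $2^{C\rho}$.

\begin{lemma}\label{lem:defects}
The defects have the following properties.
\begin{enumerate}
\item For every $2$-simplex $\sigma$ and every $x\in X$ we have $z_\sigma x\approx xz_\sigma$.
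\item For every $3$-simplex we have $z_{023}z_{012}\approx z_{013}z_{123}$.
\item Let $z=z_{\sigma_1}^{e_1}\cdots z_{\sigma_k}^{e_k}$ with $e_i=\pm1$ and $k\leq2^\rho$. If $\sum_ie_i\sigma_i$ bounds a $3$-chain of mass at most $2^\rho$ in $K(c,\rho)$, then $z\approx1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $P=\nu_{01}\nu_{12}$ and $P'=\phi_0(b_\sigma)\nu_{02}$, so that $z_\sigma=P'^{-1}P$. By \eqref{eq:T},
\[
P\phi_2(x)P^{-1}\approx\phi_0\bigl(\phi_{t_{01}}\phi_{t_{12}}(x)\bigr),\qquad
P'\phi_2(x)P'^{-1}\approx\phi_0\bigl(b_\sigma\phi_{t_{02}}(x)b_\sigma^{-1}\bigr).
\]
The two arguments of $\phi_0$ have bounded length and are equal in $N$. Hence \eqref{eq:B} gives $z_\sigma\phi_2(x)\approx\phi_2(x)z_\sigma$ for all $x\in X$. Applying Lemma~\ref{lem:transport} to $\gamma_2\gamma_2^{-1}$, we get $x\approx\phi_2(\phi_{\gamma_2^{-1}}(x))$. The right-hand side is a product of at most $\lambda^\rho$ elements $\phi_2(x')^{\pm1}$ with $x'\in X$. This proves (1).

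(2) We expand $\nu_{01}\nu_{12}\nu_{23}$ in two ways. Using \eqref{eq:defect} twice, together with (1), we obtain
\[
(\nu_{01}\nu_{12})\nu_{23}\approx\phi_0(b_{012}b_{023})\,\nu_{03}\,z_{023}z_{012}.
\]
Using \eqref{eq:defect} twice, together with \eqref{eq:T}, we obtain
\[
\nu_{01}(\nu_{12}\nu_{23})\approx\phi_0\bigl(\phi_{t_{01}}(b_{123})\,b_{013}\bigr)\,\nu_{03}\,z_{013}z_{123}.
\]
Both arguments of $\phi_0$ represent $t_{01}t_{12}t_{23}t_{03}^{-1}$. So (2) follows from \eqref{eq:B}.

(3) By (1), interchanging two defects costs at most $2^{C\rho}$. By (2), the word $z_{123}z_{023}^{-1}z_{013}z_{012}^{-1}$ associated with a $3$-simplex has area at most $2^{C\rho}$. Multiply $z$ by the inverses of these words, taken with the multiplicities and signs of the given $3$-chain. We obtain a product of at most $5\cdot2^\rho$ defects and their inverses, in which every $2$-simplex has exponent sum zero. It becomes freely trivial after at most $(5\cdot2^\rho)^2$ interchanges.
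\end{proof}

\subsection{Pushing diagrams into the normal subgroup}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $D$ be the given diagram. Its boundary is labelled by a word in $X$, so Lemma~\ref{lem:label} applies, and $\gamma(v)=\emptyset$ for all boundary vertices $v$.

\smallskip
\noindent\emph{Step 1 (Projecting the diagram to a cycle).}
Let $D'$ be the barycentric subdivision of $D$. Order the vertices of each edge and each triangle of $D'$ by the dimensions of the corresponding cells of $D$. To each vertex $a$ of $D'$ assign a vertex $a^*$ of the corresponding closed cell, and put $\gamma(a)=\gamma(a^*)$. For an edge $e=(a,a')$ of $D'$, let $g_e$ be the label of a shortest path from $a^*$ to $a'^*$ in the boundary of the cell of $a'$. If that cell is an edge, we use the edge itself or the constant path. Then $|g_e|\leq L$, and $g_{01}g_{12}=g_{02}$ holds in $G$ for the three edges of every triangle.

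By Lemma~\ref{lem:label}(2) there is an $r'$ with $r\leq r'\leq Cr^\eps$ such that the labels $\gamma$ send every edge and triangle of $D'$ to a simplex of $K(L,r')$. We may assume that $D'$ has at most $2^{r'}$ edges and at most $2^{r'}$ triangles. Let $\zeta$ be the sum of the resulting $2$-simplices, with signs given by the orientation of the plane. Every boundary edge of $D$ contributes $(\emptyset,\emptyset)-(\emptyset,\emptyset)=0$ to $\partial\zeta$, so $\zeta$ is a cycle.

By $(\mathrm F_f)$ there is a constant $c\geq L$ such that $\zeta$ bounds a $3$-chain of mass at most $2^\rho$ in $K(c,\rho)$, where $\rho=cf(cr')$. We use the notation of Section~\ref{sec:defects} for these values of $c$ and $\rho$.

\smallskip
\noindent\emph{Step 2 (Relabelling the edges by words in $X$).}
For an edge $e=(a,a')$ of $D'$, the word $g_e\,t(\gamma(a),\gamma(a'))^{-1}$ has bounded length and represents an element of $N$. Choose a word $m_e$ in $X$ of bounded length for this element, and put
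\[
\mu_e=\phi_{\gamma(a)}(m_e)\,\nu(\gamma(a),\gamma(a')).
\]
For boundary edges we choose $m_e=g_e$, so that $\mu_e=g_e$. The new label of the boundary is thus freely equal to $w$.

Consider a triangle that maps to $\sigma=(\gamma_0,\gamma_1,\gamma_2)$. By \eqref{eq:T} and \eqref{eq:defect},
\[
\mu_{01}\mu_{12}\approx\phi_0\bigl(m_{01}\,\phi_{t_{01}}(m_{12})\,b_\sigma\bigr)\,\nu_{02}\,z_\sigma .
\]
The argument of $\phi_0$ represents $g_{01}g_{12}t_{02}^{-1}=g_{02}t_{02}^{-1}$, and so does $m_{02}$. Hence \eqref{eq:B} gives $\mu_{01}\mu_{12}\approx\mu_{02}z_\sigma$.

\smallskip
\noindent\emph{Step 3 (Collecting the defects).}
Cut $D'$ along a maximal tree. This expresses $w$ freely as a product of conjugates of the words $(\mu_{01}\mu_{12}\mu_{02}^{-1})^{\pm1}$, one for each triangle and with the signs from Step~1. The conjugating words are labels of paths of length at most $2^{r'}$, so they have length at most $2^{C\rho}$. By Step~2 and Lemma~\ref{lem:defects}(1), each factor can be replaced by the corresponding $z_\sigma^{\pm1}$ at cost $2^{C\rho}$. There are at most $2^\rho$ factors. Lemma~\ref{lem:defects}(3) now gives $\Area(w)\leq2^{C\rho}$.
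\end{proof}

For abelian quotients the following consequence is due to Llosa Isenrich \cite[Theorem 1.2]{Llo}, who obtains exponent one on $a(n)$.

\begin{corollary}\label{cor:area-radius}
Let $G$ be a finitely presented group with area--radius pair $(a,b)$, and let $N$ be a finitely presented normal subgroup. If $G/N$ belongs to one of the three classes of Corollary~\ref{cor:polynomial}, then
\[
\delta_N(n)\leq C\,(a(n)+n)^C\,2^{Cb(n)}\qquad\text{for all }n\geq1,
\]
where the pair $(a,b)$ refers to the presentation of $G$ fixed above.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:examples} and~\ref{prop:upper}, taking $r=\lceil b(n)+\log_2(a(n)+n)\rceil+1$.
\end{proof}

We can now deduce our main results, assuming Proposition~\ref{prop:lower} below. If $G$ is hyperbolic and $Q$ has $(\mathrm F_f)$, then Lemma~\ref{lem:GS} and Proposition~\ref{prop:upper} give
\begin{equation}\label{eq:upper}
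\delta_N(2^r)\leq2^{Cf(Cr^\eps)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:QI} the two quotients have the same value of $\eps$. Put
\[
h(r)=r+\lceil\log_2(1+\FA_{N_2}(2^r))\rceil .
\]
By Proposition~\ref{prop:lower} the group $G_2/N_2$ has $(\mathrm F_f)$ for $f=h^\eps$, and by Proposition~\ref{prop:QI} so does $G_1/N_1$. Given $n\geq1$, let $r=\lfloor\log_2n\rfloor+1$. Then \eqref{eq:upper} yields $\log_2\delta_{N_1}(n)\leq Ch(Cr^\eps)^\eps$ whenever $\delta_{N_1}(n)\neq0$. For $m=2^{Cr^\eps}$ we have
\[
h(Cr^\eps)\leq2\bigl(1+\log_2(\FA_{N_2}(m)+m)\bigr).
\]
The asserted inequality follows with $p(n)=2^{C'(1+\log_2n)^\eps}$ for a sufficiently large integer $C'$. If $\eps=1$, this is the polynomial $(2n)^{C'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:polynomial}]
Here $\eps=1$. By \eqref{eq:upper}, property $(\mathrm F_{\rm lin})$ implies that $\delta_N$ is polynomially bounded. The converse follows from Proposition~\ref{prop:lower}, because $\FA_N\leq\delta_N$. Lemma~\ref{lem:balls} now gives the theorem, and Proposition~\ref{prop:examples} gives the corollary.
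\end{proof}

\section{A lower bound on the homological Dehn function}\label{sec:lower}

We keep the notation of Section~\ref{sec:upper} and now assume that $G$ is hyperbolic.

\begin{proposition}\label{prop:lower}
Let $h\colon\N\to\N$ be non-decreasing, with $h(r)\geq r$ and $\FA_N(2^r)\leq2^{h(r)}$ for all $r$. Then $Q$ has $(\mathrm F_f)$ for $f(r)=h(r)^\eps$.
\end{proposition}

\subsection{Filling cycles near the normal subgroup}

Let $\hK(c,r)$ be the following complex. Its vertices are the pairs $(\gamma,m)$, where $\gamma$ is a word in $Y$ of length at most $r$ and $m\in N$ satisfies $|m|_X\leq2^r$. The \emph{position} of $(\gamma,m)$ is the element $\gamma m\in G$. Two vertices are adjacent if their positions are at distance at most $c$ in $G$. We write $\pr(\gamma,m)=\gamma$.

\begin{lemma}\label{lem:project}
The map $\pr$ is simplicial from $\hK(c,r)$ to $K(c,Cr^\eps)$.
\end{lemma}

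\begin{proof}
Assume that $\gamma ms=\gamma'm'$ in $G$, where $s$ is a word of length at most $c$. Represent $m$ and $m'$ by shortest words in $X$. Then $W=\gamma\,m\,s\,m'^{-1}\gamma'^{-1}$ is null-homotopic in $G$. It has length at most $2^{Cr}$ and contains at most $2r+c$ letters from $Y^{\pm1}$. By Lemma~\ref{lem:GS} it has a diagram of area at most $2^{Cr}$ and radius at most $Cr$. Lemma~\ref{lem:label} therefore gives $\gamma\kappa(s)\gamma'^{-1}\sim_{Cr^\eps}\emptyset$, and so $\gamma\kappa(s)\sim_{Cr^\eps}\gamma'$.
\end{proof}

\begin{lemma}\label{lem:contract}
Every $2$-cycle $\zeta$ in $\hK(c,r)$ bounds a $3$-chain of mass at most $2^{Cr}\|\zeta\|$ in $\hK(C,Cr)$.
\end{lemma}

\begin{proof}
For every vertex $a=(\gamma,m)$ choose a geodesic in $G$ from $\gamma m$ to $1$. Compare it with the path labelled by $\gamma$ followed by a shortest word for $m$, which has length at most $r+2^r$. By Lemma~\ref{lem:geodesics}(1), each vertex of the geodesic has the form $\gamma_0m_0s$, where $|\gamma_0|\leq r$, $|m_0|_X\leq2^r$ and $|s|\leq Cr$. We have
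\[
\gamma_0m_0s=\gamma_0\kappa(s)\cdot m',\qquad m'=\bigl(\kappa(s)^{-1}m_0\kappa(s)\bigr)\bigl(\kappa(s)^{-1}s\bigr).
\]
The element $\kappa(s)^{-1}s$ is a product of at most $|s|$ conjugates of letters from $X^{\pm1}$ by words in $Y$ of length at most $|s|$. So \eqref{eq:lambda} gives $|m'|_X\leq\lambda^{|s|}(2^r+|s|)\leq2^{Cr}$. Hence every vertex of the geodesic is the position of a vertex of $\hK(C,Cr)$.

Put $J=r+2^r+1$. For $0\leq j\leq J$ let $P_j(a)$ be a vertex whose position is the point of the geodesic reached at time $j$, stopping at $1$. We choose $P_0(a)=a$ and $P_J(a)=(\emptyset,1)$. By Lemma~\ref{lem:geodesics}(2), the prisms between $P_j$ and $P_{j+1}$ lie in $\hK(C,Cr)$. Since $P_J\zeta=0$, their sum is, up to sign, a filling of $\zeta$ of mass at most $3J\|\zeta\|$.
\end{proof}

\subsection{Lifting cycles from the quotient}

We say that a chain in $\hK$ \emph{lies over} a simplex $\sigma$ of $K$ if $\pr$ maps all of its vertices to vertices of $\sigma$.

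\begin{lemma}\label{lem:lift}
Let $h$ be as in Proposition~\ref{prop:lower}. There are a number $\rho=Ch(Cr)$ and a chain map $\Lambda$ from the $2$-skeleton of $K(c,r)$ to $\hK(C,\rho)$ with the following properties. For every vertex $\gamma$ we have $\Lambda(\gamma)=(\gamma,1)$. For every simplex $\sigma$, the chain $\Lambda(\sigma)$ lies over $\sigma$ and has mass at most $2^\rho$.
\end{lemma}

\begin{proof}
For a $1$-simplex $(\gamma,\gamma')$ choose a word $t$ of length at most $c$ with $\gamma t\sim_{r+c}\gamma'$. Lemma~\ref{lem:transport} and \eqref{eq:lambda} show that $m=\gamma'^{-1}\gamma t$ lies in $N$ and satisfies $|m|_X\leq2^{Cr}$. The vertices $(\gamma,1)$ and $(\gamma',m)$ have positions $\gamma$ and $\gamma t$, so they are adjacent. Let $m=m_0,m_1,\dots,m_k=1$ be a geodesic in $N$, and put
\[
\Lambda(\gamma,\gamma')=\bigl((\gamma,1),(\gamma',m)\bigr)+\sum_{i=0}^{k-1}\bigl((\gamma',m_i),(\gamma',m_{i+1})\bigr).
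\]

Now let $\sigma=(\gamma_0,\gamma_1,\gamma_2)$ be a $2$-simplex. Then $z=\Lambda(\partial\sigma)$ is a $1$-cycle of mass at most $2^{Cr}$ in $\hK(c,Cr)$, and it lies over $\sigma$. Let $t_i$ be the word chosen for $(\gamma_i,\gamma_2)$. Send each vertex $(\gamma_i,m)$ of $z$ to $(\gamma_2,m^*)$, where
\[
m^*=\gamma_2^{-1}\gamma_i\,m\,t_i=(\gamma_2^{-1}\gamma_it_i)(t_i^{-1}mt_i).
\]
We have $|m^*|_X\leq2^{Cr}$, and this map moves positions by at most $c$. A prism over $\sigma$ thus joins $z$ to a cycle $z^*$ all of whose vertices have first coordinate $\gamma_2$.

Along an edge of $z^*$ the second coordinate changes by an element of $N$ of length at most $3c$ in $G$. There are only finitely many such elements, so $z^*$ is a cycle in a Rips complex of $N$ with bounded parameter. Lemma~\ref{lem:FA} provides a filling of $z^*$ of mass at most $2^{Ch(Cr)}$, whose vertices have $X$-length at most $2^{Ch(Cr)}$. We view it as a chain with first coordinate $\gamma_2$ and combine it with the prism. The result has boundary $z$, and we take it as $\Lambda(\sigma)$.
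\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\zeta$ be a $2$-cycle of mass at most $2^r$ in $K(c,r)$, and let $\Lambda$ and $\rho$ be as in Lemma~\ref{lem:lift}. Then $\Lambda\zeta$ is a $2$-cycle of mass at most $2^{r+\rho}$ in $\hK(C,\rho)$. By Lemmas~\ref{lem:contract} and~\ref{lem:project}, the cycle $\pr\Lambda\zeta$ bounds a $3$-chain of mass at most $2^{C\rho}$ in $K(C,C\rho^\eps)$.

It remains to compare $\pr\Lambda\zeta$ with $\zeta$. The chain map $\pr\Lambda$ fixes every vertex, and $\pr\Lambda(\sigma)$ involves only vertices of $\sigma$. Put $H=0$ on vertices. For a simplex $\sigma$ of dimension one or two with first vertex $\gamma_0$, define inductively
\[
H(\sigma)=\gamma_0*\bigl(\pr\Lambda(\sigma)-\sigma-H(\partial\sigma)\bigr).
\]
The chain in brackets is a cycle on the vertices of $\sigma$. Hence $H(\sigma)$ lies in $K(c,r)$, it has mass at most $4(2^\rho+1)$, and $\partial H+H\partial=\pr\Lambda-\mathrm{id}$. In particular $\pr\Lambda\zeta-\zeta=\partial H\zeta$.

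It follows that $\zeta$ bounds a $3$-chain of mass at most $2^{C\rho}$ in $K(C,C\rho^\eps)$. Since $\rho=Ch(Cr)$, this is property $(\mathrm F_f)$ for $f=h^\eps$.
\end{proof}

\begin{remark}
Together with \eqref{eq:upper}, Proposition~\ref{prop:lower} gives a criterion for an arbitrary quotient. The function $\delta_N$ is bounded by $2^{C(1+\log_2n)^C}$ for some $C$ if and only if $Q$ has $(\mathrm F_f)$ for some polynomial $f$. The exponent $2$ in Theorem~\ref{thm:main} enters only through Lemma~\ref{lem:label}. We do not know whether $p$ can be taken to be a polynomial for every quotient.
\end{remark}

\end{document}
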